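\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Bessel series identities]{Two General Bessel Series Identities as Integrals of the Modular Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 33C10; Secondary 11M41, 33C05.\\
\textit{Keywords and phrases.} Modified Bessel functions, Hecke's functional equation, modular relation}

\begin{abstract}
Let $a(n)$ and $b(n)$ be the coefficients of two Dirichlet series linked by Hecke's functional equation. Berndt, Dixit, Gupta, and Zaharescu found two general identities for such sequences. One has the Bessel function $K_\nu$ on both sides, and the other transforms a series of products $I_\nu K_\nu$ into a series of hypergeometric functions. We obtain both, in their full ranges, by integrating Bochner's modular relation against a weight. Riesz sums, the function $J_\nu$, and Hankel transforms are not needed. The product $I_\nu K_\nu$ and the hypergeometric function both come from one application of Leibniz's rule.
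\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give short proofs of the two primary theorems of B.~C.~Berndt, A.~Dixit, R.~Gupta, and A.~Zaharescu \cite[Theorems 3.1 and 10.1]{bdgz}. They appear below as Theorems \ref{first} and \ref{second}.

The setting is that of K.~Chandrasekharan and R.~Narasimhan \cite{cn}. The positive numbers $\lambda_n$ and $\mu_n$ tend to $\infty$, and the Dirichlet series
\[
\varphi(s):=\sum_{n=1}^\infty\frac{a(n)}{\lambda_n^s}\qquad\text{and}\qquad
\psi(s):=\sum_{n=1}^\infty\frac{b(n)}{\mu_n^s}
\]
have finite abscissae of absolute convergence $\sigma_a$ and $\sigma_a^*$. They satisfy Hecke's functional equation
\begin{equation}\label{fe}
\chi(s):=(2\pi)^{-s}\Gamma(s)\varphi(s)=(2\pi)^{s-\delta}\Gamma(\delta-s)\psi(\delta-s),\qquad \delta>0,
\end{equation}
in the usual sense: $\chi$ is meromorphic on $\mathbb C$, has finitely many poles, and tends to $0$ as $|\Im s|\to\infty$, uniformly in each vertical strip. Let $\mathcal C$ consist of small positively oriented circles about the poles of $\chi$. For $x,t>0$, put
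\begin{equation}\label{PQ}
P(x):=\frac1{2\pi i}\int_{\mathcal C}(2\pi)^z\chi(z)x^{-z}\,dz,\qquad
Q_\rho(t):=\frac1{2\pi i}\int_{\mathcal C}\frac{(2\pi)^z\chi(z)\,t^{z+\rho}}{\Gamma(z+\rho+1)}\,dz.
\end{equation}
We start from the modular relation of S.~Bochner \cite{bochner}, and we recall its proof.

\begin{theorem}\label{bochner}
For $x>0$,
\begin{equation}\label{modular}
\sum_{n=1}^\infty a(n)e^{-\lambda_nx}=\Big(\frac{2\pi}{x}\Big)^{\delta}\sum_{n=1}^\infty b(n)e^{-4\pi^2\mu_n/x}+P(x).
\end{equation}
\end{theorem}

\begin{proof}
Integrate $(2\pi)^z\chi(z)x^{-z}/(2\pi i)$ upward along the lines $\Re z=\gamma$ and $\Re z=\delta-\gamma$, with $\gamma$ large. By \eqref{fe} and the formula $e^{-u}=\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}\Gamma(z)u^{-z}dz$, the results are the left side of \eqref{modular} and the first term on its right side. By Cauchy's theorem, their difference is $P(x)$.
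\end{proof}

The proofs in \cite{bdgz} begin instead with the expansion of the Riesz sum $\sum_{\lambda_n\le t}a(n)(t-\lambda_n)^\rho$ in Bessel functions $J_{\delta+\rho}$. This expansion is available for sufficiently large $\rho$, so smaller values must be reached by continuation in $\rho$. Each theorem also requires a Hankel transform, which is quoted. For the first, it is an integral of Sonine and Gegenbauer \cite[p.~416]{watson}. For the second, it is an integral of a product $J_\mu I_\nu K_\nu$, obtained in \cite{bdkz} by Hankel inversion from N.~S.~Koshliakov's generalization of an integral of V.~A.~Fock.

We use none of these results. Multiplying \eqref{modular} by $x^{-\rho-1}w(x)$ and integrating gives Lemma \ref{transfer}, for every $\rho>-1$ at once, and the two theorems correspond to two choices of $w$. In both cases the factor $e^{-4\pi^2\mu_n/x}$ only shifts the parameters of $w$. Apart from the textbook facts listed at the start of Section \ref{facts}, everything needed about special functions is proved here. The earlier work on which we draw is described after Lemma \ref{two} and in Section \ref{zero}.

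One small correction to \cite{bdgz} emerges. A simple pole of $\chi$ at one of the points $-\rho-1,-\rho-2,\dots$ is cancelled in $Q_\rho$ by a zero of $1/\Gamma$, but it still contributes to the identities. We therefore define
\begin{equation}\label{E}
E_\rho(f):=\sum_k(-1)^kp_kf^{(k)}(0),\qquad p_k:=\operatorname*{Res}_{z=-\rho-1-k}(2\pi)^z\chi(z),
\end{equation}
where the sum is over the integers $k\ge0$ for which $-\rho-1-k$ is a pole of $\chi$. For $\rho>-1$, the sum is empty unless $\chi$ has a pole on the negative real axis; in particular, it is empty in every example in \cite{bdgz}. Our formulas are those of \cite{bdgz} with this term added. Remark \ref{needed} shows that it cannot be omitted if such a cancelled pole is present.

\section{Preliminaries on Bessel Functions}\label{facts}

All multivalued functions take their principal values. We use the standard representations \cite[pp.~77, 183]{watson}
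\begin{gather}
I_\nu(z)=\sum_{m=0}^\infty\frac{(z/2)^{\nu+2m}}{m!\,\Gamma(\nu+m+1)},\label{I}\\
\int_0^\infty x^{\nu-1}e^{-Ax-B/x}\,dx=2\Big(\frac BA\Big)^{\nu/2}K_\nu(2\sqrt{AB}),\qquad A,B>0,\ \nu\in\mathbb C.\label{K}
\end{gather}
The function $K_\nu=K_{-\nu}$ is analytic for $|\arg z|<\pi$. Its zeros there are simple, because it solves Bessel's modified equation. Also \cite[pp.~78--80]{watson},
\begin{equation}\label{Kfacts}
\frac d{dz}\big(z^\nu K_\nu(z)\big)=-z^\nu K_{\nu-1}(z),\qquad
\lim_{z\to0}z^\nu K_\nu(z)=2^{\nu-1}\Gamma(\nu),
\end{equation}
the latter for $\Re\nu>0$. For $\Re z>0$ and $|z|\ge1$ \cite[pp.~202--203]{watson},
\begin{equation}\label{growth}
I_\nu(z),\,I_\nu'(z)=O(e^{\Re z}),\qquad K_\nu(z),\,K_\nu'(z)=O(e^{-\Re z}).
\end{equation}
Lastly, we need Euler's transformation \cite[Theorem 2.2.5]{aar}
\begin{equation}\label{euler}
{}_2F_1(a,b;c;z)=(1-z)^{c-a-b}\,{}_2F_1(c-a,c-b;c;z).
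\end{equation}

\begin{lemma}\label{two}
Let $\Re\kappa>0$ and $0<q<\frac13$, and put $H_q(y):=e^{-(1+q^2)y}I_\kappa(2qy)$. Then $H_q(y)=O(y^{\Re\kappa}e^{-2y/9})$ on $(0,\infty)$. For $T>0$ and $\Re(s+\kappa)>0$,
\begin{align}
\int_0^\infty y^{-1}e^{-T/y}H_q(y)\,dy&=2I_\kappa(2q\sqrt T)K_\kappa(2\sqrt T),\label{product}\\
\int_0^\infty y^{s-1}H_q(y)\,dy&=\frac{\Gamma(s+\kappa)}{\Gamma(\kappa+1)}\,q^\kappa\,{}_2F_1(s,s+\kappa;\kappa+1;q^2).\label{mellin}
\end{align}
\end{lemma}

\begin{proof}
Write $D=d/dy$. Multiply the series for $e^{-q^2y}$ and $I_\kappa(2qy)$, and collect the terms with $j+k=m$ by Leibniz's rule:
\begin{align}
H_q(y)&=e^{-y}\sum_{j,k\ge0}\frac{(-q^2y)^j(qy)^{\kappa+2k}}{j!\,k!\,\Gamma(\kappa+k+1)}\notag\\
&=\sum_{m=0}^\infty\frac{q^{\kappa+2m}}{m!\,\Gamma(\kappa+m+1)}\,y^m(-D)^m\big(y^{\kappa+m}e^{-y}\big).\label{leibniz}
\end{align}
Since $|\Gamma(\kappa+k+1)|\ge k!\,|\Gamma(\kappa+1)|$ and $\sum_k(qy)^{2k}/k!^2\le e^{2qy}$, the first line is $O(y^{\Re\kappa}e^{-(1-2q-q^2)y})$ even when each term is replaced by its modulus. As $1-2q-q^2>\frac29$, this gives the stated bound and justifies the termwise integration that follows.

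Let $g(y)$ be either $y^{s-1}$ or $y^{-1}e^{-T/y}$. Multiply \eqref{leibniz} by $g(y)$, and integrate the $m$th term by parts $m$ times. The boundary terms vanish; for the first choice of $g$ they are $O(y^{m+\Re(s+\kappa)})$ at $0$, and all the others decay exponentially. Thus
\begin{equation}\label{parts}
\int_0^\infty g(y)H_q(y)\,dy=\sum_{m=0}^\infty\frac{q^{\kappa+2m}}{m!\,\Gamma(\kappa+m+1)}\int_0^\infty y^{\kappa+m}e^{-y}D^m\big(y^mg(y)\big)\,dy.
\end{equation}

If $g(y)=y^{s-1}$, then $D^m(y^mg)=(s)_my^{s-1}$, where $(s)_m=s(s+1)\cdots(s+m-1)$. The last integral in \eqref{parts} is then $(s)_m\Gamma(s+\kappa+m)$, and \eqref{mellin} follows.

If $g(y)=y^{-1}e^{-T/y}$, the same rule, applied to each term of the exponential series, gives
\[
D^m(y^mg)=\sum_{l\ge m}\frac{(-T)^l}{l!}\,\frac{(-1)^m\,l!}{(l-m)!}\,y^{-l-1}=T^my^{-m-1}e^{-T/y}.
\]
By \eqref{K}, the last integral in \eqref{parts} is now $2T^{m+\kappa/2}K_\kappa(2\sqrt T)$. Summing over $m$ by \eqref{I}, we obtain \eqref{product}.
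\end{proof}

Both evaluations are classical. Formula \eqref{product} is a companion of Macdonald's product formula (see \cite[\S13.7]{watson} and \cite[Formula 6.653]{gr}), and \eqref{mellin} is the Lipschitz--Hankel integral \cite[\S13.2]{watson} after a quadratic transformation. The expansion \eqref{leibniz} is a known generating function for the Laguerre polynomials, written by means of Rodrigues' formula \cite[\S5.1]{szego}. The last differentiation formula is an instance of an identity of Halphen.

\section{Integrating the Modular Relation}

By \eqref{PQ}, each pole $z$ of $\chi(z)/\Gamma(z+\rho+1)$ contributes to $Q_\rho(t)$ the power $t^{z+\rho}$ times a nonzero polynomial in $\log t$. Hence $Q_\rho$ is a finite sum of terms $Ct^u(\log t)^j$ with distinct pairs $(u,j)$. We use the following standard fact.
\begin{quote}
$(*)$ If such a sum is integrable at $0$, or has a finite limit at $0$, then the same is true of each of its terms.
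\end{quote}
Indeed, the dilates of the sum inherit either property. Their linear span is finite-dimensional, so it is stable under $t\,d/dt$ and therefore contains each term.

\begin{lemma}\label{transfer}
Let $\rho>-1$, and let $Q_\rho$ be integrable at $0$. Let $w$ be continuous and $O(x^{-\eta}e^{-\epsilon/x})$ on $(0,\infty)$, where $\epsilon>0$ and $\delta+\rho+\eta>\max(\sigma_a^*,0)$. Put $f(t):=\int_0^\infty e^{-tx}w(x)\,dx$. Then
\begin{multline}\label{sum}
\frac1{\Gamma(\rho+1)}\sum_{n=1}^\infty a(n)\int_{\lambda_n}^\infty(t-\lambda_n)^\rho f(t)\,dt\\
=(2\pi)^\delta\sum_{n=1}^\infty b(n)\int_0^\infty\frac{e^{-4\pi^2\mu_n/x}w(x)}{x^{\delta+\rho+1}}\,dx+\int_0^\infty Q_\rho(t)f(t)\,dt+E_\rho(f).
\end{multline}
\end{lemma}

\begin{proof}
For $\lambda\ge0$ and $\Re s>0$, Euler's integral for $\Gamma(s)$ and Fubini's theorem give
\begin{equation}\label{gamma}
\int_0^\infty e^{-\lambda x}x^{-s}w(x)\,dx=\frac1{\Gamma(s)}\int_\lambda^\infty(t-\lambda)^{s-1}f(t)\,dt,
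\end{equation}
provided that the left side converges absolutely. This is so if $\lambda>0$ or $\Re s+\eta>1$.

Multiply \eqref{modular} by $x^{-\rho-1}w(x)$ and integrate over $(0,\infty)$. The series on the left may be integrated termwise, because $\sum|a(n)|e^{-\lambda_nx}=O(x^{-N})$ for every large $N$. So may the series on the right, because
\[
\int_0^\infty x^{-\delta-\rho-1}e^{-4\pi^2\mu_n/x}|w(x)|\,dx=O\big(\mu_n^{-\delta-\rho-\eta}\big).
\]
By \eqref{gamma} with $s=\rho+1$, we obtain the two series in \eqref{sum}.

It remains to evaluate $\int_0^\infty P(x)x^{-\rho-1}w(x)\,dx$. By \eqref{fe}, every pole $z$ of $\chi$ satisfies
\begin{equation}\label{poles}
\Re z\ge\delta-\max(\sigma_a^*,0)>-\rho-\eta,
\end{equation}
so the contribution of each pole converges absolutely. By $(*)$, only the poles with $\Re z>-\rho-1$ contribute to $Q_\rho$. Applying \eqref{gamma} with $\lambda=0$ and $s=z+\rho+1$ on the circles about these poles, we see that together they give $\int_0^\infty Q_\rho(t)f(t)\,dt$. Any other pole is cancelled by a zero of $1/\Gamma(z+\rho+1)$, so it is simple and lies at a point $-\rho-1-k$. It gives $p_k\int_0^\infty x^kw(x)\,dx=(-1)^kp_kf^{(k)}(0)$.
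\end{proof}

\section{The First Identity}

The next theorem is \cite[Theorem 3.1]{bdgz}, without the restriction $\Re\nu>-1$ made there.

\begin{theorem}\label{first}
Let $\nu\in\mathbb C$, $\Re c>0$, $\Re r>0$, and $\rho>-1$. Put
\[
f_\nu(t):=(c^2+t)^{-\nu/2}K_\nu\big(4\pi r\sqrt{c^2+t}\big),
\]
and suppose that $\int_0^\infty Q_\rho(t)f_\nu(t)\,dt$ converges absolutely. Then
\begin{align}
&\frac1{\Gamma(\rho+1)}\sum_{n=1}^\infty a(n)\int_{\lambda_n}^\infty(t-\lambda_n)^\rho f_\nu(t)\,dt\notag\\
&\quad=\frac1{(2\pi)^{\rho+1}r^\nu c^{\nu-\delta-\rho-1}}\sum_{n=1}^\infty b(n)\,\frac{K_{\delta+\rho+1-\nu}\big(4\pi c\sqrt{r^2+\mu_n}\big)}{(r^2+\mu_n)^{(\delta+\rho+1-\nu)/2}}\notag\\
&\qquad+\int_0^\infty Q_\rho(t)f_\nu(t)\,dt+E_\rho(f_\nu).\label{firsteq}
\end{align}
\end{theorem}

\begin{proof}
Suppose first that $Q_\rho$ is integrable at $0$. For $c,r>0$, apply Lemma \ref{transfer} with $\eta$ large and
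\[
w(x)=\tfrac12(2\pi r)^{-\nu}x^{\nu-1}e^{-c^2x-4\pi^2r^2/x}.
\]
By \eqref{K}, we have $f=f_\nu$, and the $n$th integral on the right side of \eqref{sum} equals
\[
(2\pi r)^{-\nu}\bigg(\frac{2\pi\sqrt{r^2+\mu_n}}{c}\bigg)^{\nu-\delta-\rho-1}K_{\nu-\delta-\rho-1}\big(4\pi c\sqrt{r^2+\mu_n}\big).
\]
This proves \eqref{firsteq} for $c,r>0$.

For $\Re c,\Re r>0$, the argument of each Bessel function is a product of two numbers with positive real part, so every term is analytic in $(c,r)$. By \eqref{growth}, on each compact set of such $(c,r)$ there is an $\epsilon>0$ such that $f_\nu(t)=O(e^{-\epsilon\sqrt t})$ and the $n$th term on the right is $O(|b(n)|e^{-\epsilon\sqrt{\mu_n}})$. Both sides are therefore analytic, and \eqref{firsteq} persists.

If $Q_\rho$ is not integrable at $0$, the hypothesis forces $f_\nu(0)=0$. This zero is simple, so $tQ_\rho(t)$ is integrable at $0$. Since $Q_{\rho+1}'=Q_\rho$, it follows from $(*)$ that $Q_{\rho+1}(t)=O(t^{\epsilon-1})$ at $0$ for some $\epsilon>0$. The case already proved thus applies with $\rho+1$ and $\nu+1$ in place of $\rho$ and $\nu$. Multiply that identity by $2\pi r$, note from \eqref{Kfacts} that $2\pi rf_{\nu+1}=-f_\nu'$, and integrate by parts. Because $f_\nu(0)=0$, there are no boundary terms and $E_{\rho+1}(-f_\nu')=E_\rho(f_\nu)$. The result is \eqref{firsteq}.
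\end{proof}

\section{The Second Identity}

Put $\mu_0:=0$ and, for $n\ge0$,
\[
A_n:=\sqrt{4\mu_n+\alpha},\qquad B_n:=\sqrt{4\mu_n+\beta},\qquad q_n:=\frac{A_n-B_n}{A_n+B_n}.
\]
The next theorem is \cite[Theorem 10.1]{bdgz}, where $\sigma_a^*$ is printed as $\delta_a^*$.

\begin{theorem}\label{second}
Let $\Re\nu>-1$, $\rho>-1$, $\delta+\rho+\Re\nu+1>\sigma_a^*>0$, and $\Re\sqrt\alpha>\Re\sqrt\beta>0$. Suppose that $Q_\rho(t)$ has a finite limit $Q_\rho(0)$ as $t\to0^+$, and put
\[
G(t):=I_{\nu+1}\big(\pi\sqrt t(\sqrt\alpha-\sqrt\beta)\big)\,K_{\nu+1}\big(\pi\sqrt t(\sqrt\alpha+\sqrt\beta)\big).
\]
Then
\begin{align}
&\frac1{\Gamma(\rho+1)}\sum_{n=1}^\infty a(n)\int_{\lambda_n}^\infty(t-\lambda_n)^\rho G'(t)\,dt\notag\\
&\quad=-\frac{2\,\Gamma(\nu+\delta+\rho+1)}{(2\pi)^{\delta+2\rho}\,\Gamma(\nu+2)}\sum_{n=1}^\infty\frac{b(n)\,q_n^{\nu+1}}{A_nB_n}\Big(\frac1{A_n}+\frac1{B_n}\Big)^{2\delta+2\rho-2}\notag\\
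&\qquad\qquad\qquad\times{}_2F_1\big(\nu-\delta-\rho+2,\,1-\delta-\rho;\,\nu+2;\,q_n^2\big)\notag\\
&\qquad-\frac{Q_\rho(0)\,q_0^{\nu+1}}{2(\nu+1)}-\int_0^\infty Q_\rho'(t)G(t)\,dt+E_\rho(G').\label{secondeq}
\end{align}
\end{theorem}

\begin{proof}
Write $\kappa=\nu+1$ and $s=\delta+\rho$. By $(*)$, both $Q_\rho$ and $Q_\rho'$ are integrable at $0$. If $z_1$ and $z_2$ denote the arguments of the two Bessel functions in $G$, then
\begin{equation}\label{factor}
G(t)=q_0^\kappa\cdot z_1^{-\kappa}I_\kappa(z_1)\cdot z_2^\kappa K_\kappa(z_2),
\end{equation}
so $G(0)=q_0^\kappa/(2\kappa)$ by \eqref{I} and \eqref{Kfacts}.

First let $\alpha$ and $\beta$ be real, with $0<\beta<\alpha<4\beta$. Then $0<q_n\le q_0<\frac13$. With $v_n:=\frac\pi2(A_n+B_n)$, we have
\[
(1+q_n^2)v_n^2=4\pi^2\mu_n+\tfrac12\pi^2(\alpha+\beta),\qquad 2q_nv_n^2=\tfrac12\pi^2(\alpha-\beta),
\]
and therefore
\begin{equation}\label{shift}
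e^{-4\pi^2\mu_n/x}H_{q_0}(v_0^2/x)=H_{q_n}(v_n^2/x).
\end{equation}
Taking $T=v_0^2t$ and $y=v_0^2/x$ in \eqref{product}, and differentiating with respect to $t$, we obtain
\[
G'(t)=\int_0^\infty e^{-tx}w(x)\,dx,\qquad w(x):=-\tfrac12H_{q_0}(v_0^2/x).
\]
By the bound in Lemma \ref{two}, we may apply Lemma \ref{transfer} with $\eta=\Re\kappa$ and $f=G'$. By \eqref{shift}, \eqref{mellin}, and \eqref{euler}, the $n$th integral on the right side of \eqref{sum} is
\begin{multline*}
-\frac1{2v_n^{2s}}\int_0^\infty y^{s-1}H_{q_n}(y)\,dy\\
=-\frac{(1-q_n^2)^{1-2s}}{2v_n^{2s}}\,\frac{\Gamma(s+\kappa)}{\Gamma(\kappa+1)}\,q_n^\kappa\,{}_2F_1(\kappa+1-s,1-s;\kappa+1;q_n^2).
\end{multline*}
Since $(1-q_n^2)v_n^2=\pi^2A_nB_n$,
\[
\frac{(1-q_n^2)^{1-2s}}{2v_n^{2s}}=\frac{2}{(2\pi)^{2s}A_nB_n}\Big(\frac1{A_n}+\frac1{B_n}\Big)^{2s-2}.
\]
Finally, $\int_0^\infty Q_\rho G'\,dt=-Q_\rho(0)G(0)-\int_0^\infty Q_\rho'G\,dt$. Thus \eqref{sum} is \eqref{secondeq} for these $\alpha$ and $\beta$.

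By the identity theorem, it now suffices to show that both sides of \eqref{secondeq} are analytic functions of $(\sqrt\alpha,\sqrt\beta)$ in the convex domain $\Re\sqrt\alpha>\Re\sqrt\beta>0$. The estimates below are uniform on its compact subsets.

By \eqref{growth} and \eqref{factor}, there is an $\epsilon>0$ such that $G(t)=O(e^{-\epsilon\sqrt t})$ for $t>0$ and $G'(t)=O(e^{-\epsilon\sqrt t})$ for $t\ge\min_n\lambda_n$. This deals with the left side and with the integral on the right. By \eqref{poles}, $E_\rho(G')$ involves only values $G^{(j)}(0)$ with $j<\Re\kappa$. By \eqref{factor}, \eqref{I}, and \eqref{Kfacts}, each of these is $q_0^\kappa$ times a polynomial in $\sqrt\alpha$ and $\sqrt\beta$.

In the series on the right, $A_n$ and $B_n$ are analytic and have positive real parts. We claim that if $q_n$ is real, then $0<q_n<1$. Indeed, $\theta:=A_n/B_n$ is then real, hence positive. If $\theta\le1$, the relation $\alpha=\theta^2\beta-4(1-\theta^2)\mu_n$ would give
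\[
2(\Re\sqrt\alpha)^2=|\alpha|+\Re\alpha\le\theta^2(|\beta|+\Re\beta)\le2(\Re\sqrt\beta)^2,
\]
which is false. So $\theta>1$, as claimed. It follows that $q_n\notin(-\infty,0]$ and $q_n^2\notin[1,\infty)$, and so each term is analytic. As $n\to\infty$, we have $A_n,B_n\sim2\sqrt{\mu_n}$ and $q_n=(\alpha-\beta)/(A_n+B_n)^2=O(1/\mu_n)$. The $n$th term is thus $O(|b(n)|\mu_n^{-s-\Re\kappa})$. Since $s+\Re\kappa>\sigma_a^*$, the series converges uniformly on compact sets, and its sum is analytic.
\end{proof}

\begin{remark}\label{needed}
Suppose that $Q_\rho$ is integrable at $0$ and that the sum \eqref{E} is not empty. The poles concerned are simple, so $p(x):=\sum p_kx^k$ is a nonzero polynomial, and $E_\rho(f)=\int_0^\infty p(x)w(x)\,dx$. In Theorem \ref{first}, this is the Laplace transform, in the variable $c^2$, of a nonzero function. In Theorem \ref{second}, for fixed small $q_0$, it is a nonzero polynomial in $v_0^2$, by \eqref{mellin}. Hence, in this situation, both identities would be false without the term $E_\rho$.
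\end{remark}

\section{The Case $\rho=0$}\label{zero}

For $\rho=0$, the integrals on the left sides of \eqref{firsteq} and \eqref{secondeq} equal $f_{\nu-1}(\lambda_n)/(2\pi r)$ and $-G(\lambda_n)$. This gives Theorems 4.1 and 11.1 of \cite{bdgz}, again with the term $E_0$. In the most common situation, the method also evaluates the integrals containing $Q_0$.

\begin{corollary}\label{cor}
Suppose that $P(x)=b(0)(2\pi/x)^\delta-a(0)$ for some constants $a(0)$ and $b(0)$, and put $\lambda_0=\mu_0=0$. For $\nu\in\mathbb C$ and $\Re c,\Re r>0$,
\begin{equation}\label{cor1}
\sum_{n=0}^\infty a(n)\frac{K_\nu\big(4\pi r\sqrt{c^2+\lambda_n}\big)}{(c^2+\lambda_n)^{\nu/2}}
=\frac1{r^\nu c^{\nu-\delta}}\sum_{n=0}^\infty b(n)\frac{K_{\delta-\nu}\big(4\pi c\sqrt{r^2+\mu_n}\big)}{(r^2+\mu_n)^{(\delta-\nu)/2}}.
\end{equation}
For $\Re\nu>-1$, $\delta+\Re\nu+1>\sigma_a^*>0$, and $\Re\sqrt\alpha>\Re\sqrt\beta>0$,
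\begin{multline}\label{cor2}
\sum_{n=0}^\infty a(n)G(\lambda_n)=\frac{2\,\Gamma(\nu+\delta+1)}{(2\pi)^\delta\,\Gamma(\nu+2)}\sum_{n=0}^\infty\frac{b(n)\,q_n^{\nu+1}}{A_nB_n}\Big(\frac1{A_n}+\frac1{B_n}\Big)^{2\delta-2}\\
\times{}_2F_1\big(\nu-\delta+2,\,1-\delta;\,\nu+2;\,q_n^2\big).
\end{multline}
\end{corollary}

\begin{proof}
The last two terms of \eqref{sum} arose as $\int_0^\infty P(x)x^{-1}w(x)\,dx$. The two parts of $P(x)$ supply the terms $n=0$ of the two series in \eqref{modular}, and the evaluations in the proofs of Theorems \ref{first} and \ref{second} remain valid for $n=0$. For \eqref{cor1}, replace $\nu$ by $\nu+1$ and multiply by $2\pi r$.
\end{proof}

We now comment on earlier work. The case $\rho=0$ of Theorem \ref{first} is due to Berndt \cite[Theorem 9.1]{III}, who later derived it from the Vorono\"{\i} summation formula \cite[p.~154]{V}. Integrating a theta relation against a weight is an idea as old as Riemann's memoir, and Lemma \ref{transfer} is in the spirit of Bochner's paper \cite{bochner}. The weight in \eqref{K} is familiar from the theory of Epstein zeta functions; see, for example, \cite{sc}. Thus our proof of Theorem \ref{first} is this classical device with an extra factor $x^{-\rho-1}$. Recently, P.~Ribeiro \cite{ribeiro} obtained an identity for Whittaker functions in a related way, by integrating a theta-type formula of A.~I.~Popov. We have not found in the literature the deduction of Theorem \ref{second} from the modular relation by way of \eqref{shift}.

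\section{Example: Sums of Squares}

Let $r_k(n)$ count the representations of $n$ as a sum of $k$ squares, with $r_k(0)=1$. The $k$th power of Jacobi's theta transformation is \eqref{modular} with
\[
a(n)=b(n)=r_k(n),\qquad\lambda_n=\mu_n=\frac n2,\qquad\delta=\frac k2,\qquad P(x)=\Big(\frac{2\pi}x\Big)^{k/2}-1.
\]
Here $\sigma_a^*=k/2$. In \eqref{cor2}, replace $\alpha$, $\beta$, and $\nu$ by $2\alpha$, $2\beta$, and $\nu-1$, and write
\[
u_n:=\frac{\sqrt{n+\alpha}-\sqrt{n+\beta}}{\sqrt{n+\alpha}+\sqrt{n+\beta}}.
\]
For $\Re\nu>0$ and $\Re\sqrt\alpha>\Re\sqrt\beta>0$, we obtain
\begin{align*}
&\frac{u_0^\nu}{2\nu}+\sum_{n=1}^\infty r_k(n)I_\nu\big(\pi\sqrt n(\sqrt\alpha-\sqrt\beta)\big)K_\nu\big(\pi\sqrt n(\sqrt\alpha+\sqrt\beta)\big)\\
&\quad=\frac{\Gamma(\nu+k/2)}{2^{k-1}\pi^{k/2}\Gamma(\nu+1)}\sum_{n=0}^\infty\frac{r_k(n)\,u_n^\nu}{\sqrt{n+\alpha}\sqrt{n+\beta}}\Big(\frac1{\sqrt{n+\alpha}}+\frac1{\sqrt{n+\beta}}\Big)^{k-2}\\
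&\qquad\qquad\times{}_2F_1\Big(\nu+1-\frac k2,\,1-\frac k2;\,\nu+1;\,u_n^2\Big).
\end{align*}
For $k\ge2$, this identity is due to Berndt, Dixit, S.~Kim, and Zaharescu \cite[Theorem 1.6]{bdkz}, who used a summation formula of A.~P.~Guinand together with Koshliakov's integral. As they explain, Popov had stated the case $k=2$ without proof.

\end{document}
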